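\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\SA}{\mathrm{SA}}
\newcommand{\EC}{\mathrm{EC}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}
\title[A short proof of three CLTs]{A short proof of three central limit theorems for the unbounded excursion component of a Gaussian field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
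McAuley proved that the volume, surface area and Euler characteristic of the unbounded excursion component of a smooth Gaussian field, observed in a growing box, are asymptotically normal. We give a short proof which treats the three functionals together and needs less decay of correlations. Each functional is an average of topological invariants of affine slices. One application of the Kac--Rice formula shows that the topology of a slice rarely changes when distant noise is resampled. This reduces the theorem to the central limit theorem for independent, identically distributed variables.
\end{abstract}
\maketitle

\section{Introduction and main result}

\subsection{Background and motivation}
Let $f$ be a smooth stationary Gaussian field on $\R^d$, $d\geq2$. As the level $\ell$ is lowered, the excursion set $\{f\geq\ell\}$ passes through a percolation transition. For a large class of fields with short-range correlations there is a critical level $\ell_c$ above which every component is bounded and below which an unbounded component appears \cite{mv20,sev22}. Three basic measurements of this component are its volume, the area of its boundary and its Euler characteristic.

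For the whole excursion set these quantities are local functionals of $f$, and central limit theorems (CLTs) can be derived from the Wiener chaos expansion \cite{el16,mul17,kv18}. Membership of the unbounded component cannot be decided locally, so a different method is needed. McAuley \cite{mca24} obtained the three CLTs from a martingale argument, together with a separate perturbation estimate for each functional. Our purpose is to give a shorter proof, based on one estimate common to all three.

\subsection{Statement of the main result}
Let $W$ be a Gaussian white noise on $\R^d$, let $q\in L^2(\R^d)$ be real-valued with norm one, and set
\[
f(x)=q\ast W(x)=\int_{\R^d}q(x-y)\,W(dy).
\]
We fix a level $\ell\in\R$ and write $\Lambda_r=[-r,r]^d$.

\begin{assumption}\label{a:field}\leavevmode
\begin{enumerate}
\item (Smoothness) For some integer $k\geq4$, the field $f$ is almost surely $C^k$.
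\item (Decay) For some $\beta>d$ and $c>0$, we have $|q(x)|\leq c|x|^{-\beta}$ whenever $|x|\geq1$.
\end{enumerate}
\end{assumption}

\begin{assumption}[Truncated connection decay]\label{a:arm}
For every $\gamma>0$, as $n\to\infty$,
\[
\P\big(\text{some bounded component of $\{f\geq\ell\}$ meets $\Lambda_1$ and has diameter}>n\big)=O(n^{-\gamma}).
\]
\end{assumption}

Let $\cE=\cE(f)$ be the union of the unbounded components of $\{f\geq\ell\}$. For a box $D$ we define
\[
\mu_\Vol(D)=\Vol[D\cap\cE],\qquad \mu_\SA(D)=\cH^{d-1}[D\cap\partial\cE],\qquad \mu_\EC(D)=\chi[D\cap\cE],
\]
where $\cH^j$ is $j$-dimensional Hausdorff measure and $\chi$ is the Euler characteristic. We also set
\[
b_\Vol=\frac{3d}{2},\qquad b_\SA=b_\EC=\frac d2+\frac{k-1}{k-3}\,d.
\]

\begin{theorem}\label{t:main}
Let $\star\in\{\Vol,\SA,\EC\}$. If Assumptions~\ref{a:field} and~\ref{a:arm} hold with $\beta>b_\star$, then there is $\sigma\geq0$ such that, as $n\to\infty$ in $\N$,
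\begin{equation}\label{e:clt}
\frac{\Var[\mu_\star(\Lambda_n)]}{(2n)^d}\to\sigma^2
\qquad\text{and}\qquad
\frac{\mu_\star(\Lambda_n)-\E[\mu_\star(\Lambda_n)]}{(2n)^{d/2}}\xrightarrow{d}\mathcal N(0,\sigma^2).
\end{equation}
\end{theorem}

This contains the main result of \cite{mca24} (Theorem~1.4 there). That result also assumes Assumption~\ref{a:arm}. Its conditions on the field imply Assumption~\ref{a:field} with the same $k$ and $\beta$, and it requires $\beta$ to exceed
\[
3d\quad(\Vol),\qquad \frac{9k(k+1)-42}{k(k+1)-8}\,d\quad(\SA),\qquad \frac{k-1}{k-3}\,3d\quad(\EC).
\]
Each of these is larger than the corresponding $b_\star$. For the surface area, the threshold above exceeds $9d$, while $b_\SA\leq7d/2$.

\subsection{Outline of the proof}
There are three steps, one in each of the remaining sections.

\medskip
\underline{Independent blocks:} Suppose that the contribution of a unit cube to an additive functional can be predicted from the noise within distance $R$, with $L^2$ error $O(R^{-d/2-\epsilon})$. Then the functional is close in $L^2$ to a sum of independent, identically distributed variables, and \eqref{e:clt} follows.

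\medskip
\underline{Rotating the distant noise:} To bound the prediction error, we rotate the noise outside $\Lambda_R$ continuously into an independent copy. This gives a path of fields $g_t$. Each has the law of $f$, and near the origin its velocity $\partial_tg_t$ is small and \emph{independent of $g_t$}. The topology of the excursion set can change only when $g_t$ has a critical point at level $\ell$, which imposes $d+1$ equations on the $d+1$ variables $(x,t)$. The Kac--Rice formula counts the solutions, and by independence the small velocity comes out as a factor.

\medskip
\underline{Slicing:} The Euler characteristic is a topological invariant. The other two functionals are averages of such invariants: the volume counts points of $\cE$ and, by Crofton's formula, the surface area counts intersections of $\partial\cE$ with lines. Topological stability therefore suffices for all three, and we never have to compare the areas of two nearby hypersurfaces.

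\subsection{Discussion}\leavevmode

\medskip
\underline{Related work:} The proof in \cite{mca24} extends the martingale methods of \cite{pen01,bmm24}. Later, McAuley \cite{mca26} treated the volume by another method, for non-negative covariances decaying with any exponent greater than $d$. For the volume of such fields, that decay condition is weaker than ours. Cheng, Liu, Shao and Xu \cite{clsx26} obtained Berry--Esseen bounds for all three functionals by Stein's method, building on the resampling estimates of \cite{mca24}. Strict positivity of $\sigma$ is a separate question, studied in \cite{mca24,mca26,clsx26}, and we do not address it. Assumption~\ref{a:arm} is verified for $\ell<-\ell_c$ in \cite[Proposition~1.2]{mca24}, under the conditions of that paper.

\medskip
\underline{Origins of the argument:} From \cite{mca24} we take the idea of combining an isotopy with truncated connection decay, and from \cite{bmm24,mca24} the use of H\"older's inequality with moments of the number of critical points. Section~\ref{s:clt} is a version of the classical method of finite-range approximation and blocking; see \cite{evw13,ww13} for related theorems on random fields. The rotation is the one in the Maurey--Pisier proof of Gaussian concentration \cite{pis86}. Critical points along a Gaussian interpolation also underlie the covariance formula of \cite{bmr20}. Crofton's formula was used in \cite{mul17,kv18} to prove CLTs for the whole excursion set. Our contribution is to bound the probability of a topological change by a first moment along the rotation, and to apply this bound slice by slice.

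\medskip
\underline{Inputs:} We use no result of \cite{mca24}. Apart from elementary Gaussian facts, we quote the Kac--Rice formula, Crofton's formula, Morse theory on a box, and the finiteness of moments of the number of critical points in a fixed cube \cite{gs24}. The last two are needed only for the Euler characteristic. Each is stated where it is used.

\medskip
Throughout, $\|\cdot\|_p$ is the norm of $L^p(\P)$. Constants $C$ may change from line to line. They may depend on the field, the level and fixed exponents, but not on $n$, $R$ or the sets $V$ and $P$ below.

\section{A CLT for additive white noise functionals}\label{s:clt}

A \emph{lattice box} is a product of $d$ closed intervals with integer endpoints, where an interval may be a single point. The faces of $[0,1]^d$, including the cube itself, are examples. An \emph{additive white noise functional} assigns to each lattice box $D$ a random variable $\mu(D)=\mu(D,W)$ such that, almost surely:
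\begin{enumerate}
\item $\mu(v+D,W)=\mu(D,W(v+\cdot))$ for every $v\in\Z^d$;
\item $\mu(D)=\mu(D_1)+\mu(D_2)-\mu(D_1\cap D_2)$ whenever a hyperplane $\{x_i=j\}$, $j\in\Z$, cuts $D$ into two lattice boxes $D_1$ and $D_2$.
\end{enumerate}
Let $\cF(A)$ be the $\sigma$-algebra generated by the restriction of $W$ to $A\subset\R^d$.

\begin{theorem}\label{t:abstract}
Let $\mu$ be an additive white noise functional. Suppose that there is $\epsilon>0$ such that, for every face $F$ of $[0,1]^d$, we have $\mu(F)\in L^2$ and
\begin{equation}\label{e:local}
\big\|\mu(F)-\E[\mu(F)\mid\cF(\Lambda_R)]\big\|_2\leq CR^{-d/2-\epsilon}\qquad\text{for all }R\geq1.
\end{equation}
Then $\mu$ satisfies \eqref{e:clt} for some $\sigma\geq0$.
\end{theorem}

For $J\subseteq\{1,\dots,d\}$ let $F_J=\{x\in[0,1]^d: x_i=0\text{ for }i\notin J\}$, and for $v\in\Z^d$ put
\[
X_{J,v}=\mu(v+F_J)-\E[\mu(F_J)],\qquad X_{J,v}^R=\E[X_{J,v}\mid\cF(v+\Lambda_R)].
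\]

\begin{lemma}\label{l:variance}
Under the conditions of Theorem~\ref{t:abstract}, for every $J$, every finite $V\subset\Z^d$ and every $R\in\{1,2,4,\dots\}$,
\[
\Big\|\sum_{v\in V}(X_{J,v}-X_{J,v}^R)\Big\|_2\leq CR^{-\epsilon}|V|^{1/2}
\qquad\text{and}\qquad
\Big\|\sum_{v\in V}X_{J,v}\Big\|_2\leq C|V|^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $s\in\N$, and let $Y_v$ be centred and $\cF(v+\Lambda_s)$-measurable for each $v$. Then $Y_v$ and $Y_w$ are independent when $|v-w|_\infty\geq2s$, so expanding the square gives
\begin{equation}\label{e:range}
\Big\|\sum_{v\in V}Y_v\Big\|_2\leq(4s)^{d/2}|V|^{1/2}\max_{v\in V}\|Y_v\|_2.
\end{equation}
For $Y_v=X_{J,v}^{s}-X_{J,v}^{s/2}$, the right-hand side is at most $Cs^{-\epsilon}|V|^{1/2}$ by \eqref{e:local}. Summing over $s=2R,4R,8R,\dots$ proves the first bound. The second follows from the first with $R=1$ and from \eqref{e:range} with $Y_v=X_{J,v}^1$.
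\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:abstract}]
Cutting $\Lambda_n$ at every integer, in each coordinate in turn, we obtain
\[
S_n:=\frac{\mu(\Lambda_n)-\E[\mu(\Lambda_n)]}{(2n)^{d/2}}=(2n)^{-d/2}\sum_J(-1)^{d-|J|}\sum_{v\in V_{n,J}}X_{J,v},
\]
where $V_{n,J}$ is the set of $v\in\Z^d$ with $-n\leq v_i<n$ for $i\in J$ and $-n<v_i<n$ for $i\notin J$.

Fix $R\in\{1,2,4,\dots\}$. A \emph{block} is a set $(R^2+2R)z+\{1,\dots,R^2\}^d$ with $z\in\Z^d$. Let $U_n$ be the union of the blocks contained in $(-n,n)^d$, and define
\[
S_n^R=(2n)^{-d/2}\sum_{v\in U_n}\sum_J(-1)^{d-|J|}X_{J,v}^R.
\]
If $v$ and $w$ lie in different blocks then $v+\Lambda_R$ and $w+\Lambda_R$ are disjoint. The contributions of the blocks are therefore independent, identically distributed, centred and square-integrable. Their number is asymptotic to $(2n)^d(R^2+2R)^{-d}$. By the classical CLT there is $\sigma_R\geq0$ such that
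\[
\|S_n^R\|_2\to\sigma_R\qquad\text{and}\qquad S_n^R\xrightarrow{d}\mathcal N(0,\sigma_R^2).
\]

For every $J$ we have $U_n\subseteq V_{n,J}$ and
\[
(2n)^{-d}|V_{n,J}\setminus U_n|\to1-(1+2/R)^{-d}\leq2d/R.
\]
Applying the first bound of Lemma~\ref{l:variance} on $U_n$ and the second on $V_{n,J}\setminus U_n$ gives
\[
\limsup_{n\to\infty}\|S_n-S_n^R\|_2\leq\delta_R:=C(R^{-\epsilon}+R^{-1/2}).
\]
Thus all limit points of $\|S_n\|_2$ lie within $\delta_R$ of $\sigma_R$. Since $\delta_R\to0$, the sequence $\|S_n\|_2$ has a finite limit $\sigma$, and $\sigma_R\to\sigma$. Finally, for $\theta\in\R$,
\[
\limsup_{n\to\infty}\big|\E[e^{i\theta S_n}]-e^{-\sigma_R^2\theta^2/2}\big|\leq|\theta|\delta_R,
\]
and letting $R\to\infty$ completes the proof.
\end{proof}

\section{Topological stability of slices}\label{s:stability}

From now on Assumptions~\ref{a:field} and~\ref{a:arm} are in force. The spectral measure of $f$ has a density, proportional to $|\widehat q|^2$, and a non-zero polynomial vanishes only on a null set. Hence
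\begin{equation}\label{e:nondeg}
(\partial^\alpha f(x))_{|\alpha|\leq k}\text{ is a non-degenerate Gaussian vector for every }x.
\end{equation}
In particular $\ell$ is almost surely a regular value of $f$, by Bulinskaya's lemma \cite[Lemma~11.2.10]{at07}. So $\{f\geq\ell\}$ is a manifold with boundary, its components are path-connected, and
\begin{equation}\label{e:boundary}
\partial\cE=\cE\cap\{f=\ell\}.
\end{equation}

The \emph{strata} of a convex polytope $P$ are the relative interiors of its faces, including $P$ itself and its vertices. A point $x$ of a stratum $S$ is a \emph{stratified critical point} of a function $g$ on $P$ if the gradient $\nabla_Sg(x)$ along $S$ vanishes. This always holds at a vertex. The \emph{level} of the point is $g(x)$. By a \emph{slice} we mean a point or closed line segment in $[0,1]^d$, or a face of this cube.

We first prove the elementary case of Thom's isotopy lemma that we need.

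\begin{lemma}\label{l:isotopy}
Let $P$ be a slice and let $Q=\Lambda_r$ with $r\geq2$. Let $g(x,t)=g_t(x)$ be a $C^2$ function on $\R^d\times\R$. Suppose that no $g_t$ with $t\in[0,T]$ has a stratified critical point at level $\ell$ on $P$ or on $Q$. Then there is a homeomorphism $h$ of $Q$, with $h(P)=P$ and $h(\partial Q)=\partial Q$, such that $g_T(h(x))-\ell$ and $g_0(x)-\ell$ have the same sign (positive, negative or zero) for every $x\in Q$.
\end{lemma}

\begin{proof}
Let $Z=\{(x,t)\in Q\times[0,T]:g_t(x)=\ell\}$ and take $(x_0,t_0)\in Z$. Let $S$ be the stratum containing $x_0$, taken in $P$ if $x_0\in P$ and in $Q$ otherwise. By hypothesis there is a vector $u$ parallel to $S$ with $u\cdot\nabla g_{t_0}(x_0)\neq0$. This vector is parallel to every stratum of $P$ or $Q$ whose closure contains $x_0$, and a small neighbourhood of $x_0$ meets no other strata. Near $(x_0,t_0)$, the $C^1$ vector field
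\[
\xi(x,t)=-\frac{\partial_tg_t(x)}{u\cdot\nabla g_t(x)}\,u
\]
is therefore tangent to all strata and satisfies $\partial_tg+\xi\cdot\nabla g=0$. Since $Z$ is compact, a partition of unity combines these into a compactly supported $C^1$ vector field $\xi$ which is tangent to all strata and satisfies the same equation in a neighbourhood of $Z$.

The flow of $\dot x=\xi(x,t)$ preserves each stratum, forwards and backwards in time. Indeed, by tangency and uniqueness of solutions, a trajectory could leave a stratum only through its relative boundary. That boundary consists of strata of lower dimension, which are invariant by induction.

Along a trajectory in $Q$, the function $t\mapsto g_t(x(t))$ is constant near any time at which it equals $\ell$. The set of such times is thus open and closed in $[0,T]$, so the sign of $g_t(x(t))-\ell$ never changes. We take $h$ to be the flow from time $0$ to time $T$.
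\end{proof}

We next resample the distant noise. Given $R\geq1$, write $f=f_{\rm in}+f_{\rm out}$, where the two terms are the convolutions of $q$ with the restrictions of $W$ to $\Lambda_R$ and to its complement. They are independent and centred, so $f_{\rm in}-f_{\rm out}$ has the law of $f$. Taking half-sums and half-differences shows that both terms have $C^k$ versions. Let $f_{\rm out}'$ be a copy of $f_{\rm out}$ independent of $W$, and set
\[
f'=f_{\rm in}+f_{\rm out}',\qquad \cE'=\cE(f').
\]

\begin{proposition}\label{p:stable}
Let $\eta\in(0,1)$. For every $R\geq1$ and every slice $P$, outside an event of probability at most $CR^{d/2-\beta+\eta}$, there is a homeomorphism of $P$ which maps $P\cap\cE$ onto $P\cap\cE'$ and $P\cap\partial\cE$ onto $P\cap\partial\cE'$.
\end{proposition}

The proof uses the Kac--Rice formula in the following form \cite[Theorem~6.2 and Proposition~6.5]{aw09}. Let $G:\R^m\to\R^m$ be a Gaussian field with $C^2$ paths such that each $G(z)$ is non-degenerate, with density $p_z$. Then for bounded Borel sets $B$,
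\begin{equation}\label{e:kacrice}
\E\big[\#\{z\in B:G(z)=0\}\big]=\int_B\E\big[|\det DG(z)|\bigm|G(z)=0\big]\,p_z(0)\,dz.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{p:stable}]
Put $r=R^{\eta/d}$ and $Q=\Lambda_r$. By enlarging $C$ we may assume that $2\leq r\leq R/2$. Define
\[
g_t=f_{\rm in}+f_{\rm out}\cos t+f_{\rm out}'\sin t,
\]
so that $g_0=f$ and $g_{\pi/2}=f'$. For fixed $t$, the fields $f_{\rm out}\cos t+f_{\rm out}'\sin t$ and $\partial_tg_t=-f_{\rm out}\sin t+f_{\rm out}'\cos t$ are independent copies of $f_{\rm out}$, and the pair is independent of $f_{\rm in}$. Hence $g_t$ has the law of $f$, the field $\partial_tg_t$ is independent of $g_t$, and for $x\in Q$
\begin{equation}\label{e:velocity}
\E|\partial_tg_t(x)|\leq\Big(\int_{\R^d\setminus\Lambda_R}q(x-y)^2\,dy\Big)^{1/2}\leq CR^{d/2-\beta}.
\end{equation}

Let $S$ be a stratum of $P$ or $Q$, of dimension $j$. Let $N_S$ be the number of zeros in $S\times[0,\pi/2]$ of
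\[
G(x,t)=\big(g_t(x)-\ell,\ \nabla_Sg_t(x)\big).
\]
In orthonormal coordinates on the affine hull of $S$, this is a $C^2$ Gaussian field from $\R^{j+1}$ to itself. Its values are non-degenerate by \eqref{e:nondeg}. At a zero of $G$, the first row of $DG$ is $(0,\dots,0,\partial_tg_t(x))$, and so
\[
|\det DG(x,t)|=|\partial_tg_t(x)|\,|\det\nabla_S^2g_t(x)|.
\]
The first factor is independent of $g_t$, so \eqref{e:kacrice} gives
\[
\E[N_S]=\kappa_S\int_0^{\pi/2}\!\!\int_S\E|\partial_tg_t(x)|\,\cH^j(dx)\,dt.
\]
Here $\kappa_S$ is $\E\big[|\det\nabla_S^2f(0)|\bigm|f(0)=\ell,\nabla_Sf(0)=0\big]$ times the density of $(f(0),\nabla_Sf(0))$ at $(\ell,0)$; when $j=0$ the determinant is one. By \eqref{e:nondeg}, $\kappa_S$ is a continuous function of the orthonormal frame spanning $S$. Such frames form a compact set, so $\kappa_S\leq C$. The number of strata is bounded and each has $\cH^j[S]\leq Cr^d$. Therefore, by \eqref{e:velocity},
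\[
\P(N_S\neq0\text{ for some }S)\leq Cr^dR^{d/2-\beta}=CR^{d/2-\beta+\eta}.
\]
By Assumption~\ref{a:arm} with $\gamma=\beta d/\eta$, the probability that a bounded component of $\{f\geq\ell\}$ or of $\{f'\geq\ell\}$ meets both $\Lambda_1$ and $\partial Q$ is at most $CR^{-\beta}$.

Suppose that neither of these two events occurs. Then a point of $P$ belongs to $\cE$ if and only if it is joined to $\partial Q$ by a path in $Q\cap\{f\geq\ell\}$, and the same holds for $\cE'$ and $f'$. Lemma~\ref{l:isotopy}, with $T=\pi/2$, provides a homeomorphism $h$ which preserves $P$ and $\partial Q$ and maps $Q\cap\{f\geq\ell\}$ onto $Q\cap\{f'\geq\ell\}$. Hence $h(P\cap\cE)=P\cap\cE'$. It also maps $Q\cap\{f=\ell\}$ onto $Q\cap\{f'=\ell\}$, so \eqref{e:boundary} gives $h(P\cap\partial\cE)=P\cap\partial\cE'$.
\end{proof}

\section{Volume, surface area and Euler characteristic}\label{s:functionals}

It remains to check the conditions of Theorem~\ref{t:abstract} for each $\mu_\star$. Translation covariance is clear, and $\mu_\Vol$ and $\mu_\SA$ are additive because they are measures.

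For $\mu_\EC$ we recall standard Morse theory on boxes; see \cite[Chapter~6 and Sections~9.4, 11.3]{at07} and \cite{gm88}. By \eqref{e:nondeg}, almost surely, on every lattice box $D$ the field $f$ is a stratified Morse function with no stratified critical point at level $\ell$. Each component of $D\cap\{f\geq\ell\}$ is then a compact manifold with corners. It has the homotopy type of a cell complex with at most one cell for each stratified critical point that it contains. As $D\cap\cE$ is a union of such components, $\mu_\EC$ is well defined, it is additive by the Mayer--Vietoris sequence, and
\begin{equation}\label{e:morse}
|\mu_\EC(D)|\leq\#\{\text{stratified critical points of $f$ on $D$}\}.
\end{equation}

We now express the three functionals through slices. Crofton's formula \cite[3.2.26]{fed69} provides a measure $\nu_\SA$ on the lines of $\R^d$, giving finite mass to the lines that meet a fixed compact set, such that
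\[
\cH^{d-1}[A]=\int\#(A\cap L)\,\nu_\SA(dL)
\]
for every Borel subset $A$ of a $C^1$ hypersurface. Let $\nu_\Vol$ be Lebesgue measure on the points of $\R^d$, viewed as affine subspaces of dimension zero. Let $\nu_\EC$ be the unit mass on the single subspace $\R^d$. Put
\[
\varphi_\Vol(P,f)=\#(P\cap\cE),\qquad \varphi_\SA(P,f)=\#(P\cap\partial\cE),\qquad \varphi_\EC(P,f)=\chi[P\cap\cE].
\]
Then for each $\star$ and every face $F$ of $[0,1]^d$, almost surely,
\begin{equation}\label{e:slices}
\mu_\star(F)=\int\varphi_\star(F\cap L,f)\,\nu_\star(dL),\qquad\text{with}\qquad\nu_\star(\{L:F\cap L\neq\emptyset\})<\infty.
\end{equation}
We call the non-empty sets $F\cap L$ appearing here \emph{$\star$-slices}. They are points for $\Vol$, points or segments for $\SA$, and faces for $\EC$.

\begin{lemma}\label{l:moments}
Let $p_\Vol=\infty$ and $p_\SA=p_\EC=k-1$. If $2\leq p<p_\star$, then $\|\varphi_\star(P,f)\|_p$ is bounded uniformly over all $\star$-slices $P$.
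\end{lemma}

\begin{proof}
For the volume, $\varphi_\Vol(P,f)\in\{0,1\}$.

For the Euler characteristic we use \cite[Theorem~1.2]{gs24}. It states that if a Gaussian field on $\R^j$ is almost surely $C^{m+1}$, and its derivatives of orders $0,\dots,m$ at each point form a non-degenerate vector, then its number of critical points in a compact set has a finite $m$-th moment. By \eqref{e:nondeg} this applies, with $m=k-1$, to the restriction of $f$ to the affine hull of each face of positive dimension. There are finitely many faces, so the claim follows from \eqref{e:morse}.

For the surface area we use a classical interpolation argument (compare \cite[Chapter~3]{aw09}). We may assume that $P$ is a segment. Let
\[
M=\max\{|\partial_u^kf(x)|:x\in[0,1]^d,\ |u|=1\},
\]
which has finite moments of all orders by Fernique's theorem. Divide $P$ into $m$ equal pieces, each of length at most $\sqrt d/m$. If $\varphi_\SA(P,f)\geq km$, then some piece contains $k$ distinct zeros of $f-\ell$. The remainder formula for Lagrange interpolation then gives $|f(x)-\ell|\leq M(\sqrt d/m)^k$ at the midpoint $x$ of that piece. At each of the $m$ midpoints $f$ is a standard normal variable, so for every $\eta>0$
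\[
\P\big(\varphi_\SA(P,f)\geq km\big)\leq\P(M>m^\eta)+m\cdot Cm^{\eta-k}\leq Cm^{-(k-1)+\eta},
\]
uniformly in $P$ and $m$. Choosing $\eta<k-1-p$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $F$ be a face of $[0,1]^d$. By \eqref{e:slices}, Lemma~\ref{l:moments} and Minkowski's inequality, $\mu_\star(F)\in L^2$. Only \eqref{e:local} is left to verify.

The condition $\beta>b_\star$ is equivalent to $(\beta-\frac d2)(\frac12-\frac1{p_\star})>\frac d2$. We can therefore choose $p\in(2,p_\star)$, $\eta\in(0,1)$ and $\epsilon>0$ such that
\[
\Big(\beta-\frac d2-\eta\Big)\Big(\frac12-\frac1p\Big)=\frac d2+\epsilon.
\]
Given $R\geq1$, let $f'$ be the resampled field of Section~\ref{s:stability}, which has the law of $f$. For any $\star$-slice $P$, we have $\varphi_\star(P,f)=\varphi_\star(P,f')$ outside the exceptional event of Proposition~\ref{p:stable}. By H\"older's inequality and Lemma~\ref{l:moments},
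\[
\|\varphi_\star(P,f)-\varphi_\star(P,f')\|_2\leq2\|\varphi_\star(P,f)\|_p\,\big(CR^{d/2-\beta+\eta}\big)^{\frac12-\frac1p}\leq CR^{-d/2-\epsilon}.
\]
Let $\mu_\star'(F)$ be the functional computed from $f'$. Integrating the last bound by means of \eqref{e:slices} and Minkowski's inequality, we find
\[
\|\mu_\star(F)-\mu_\star'(F)\|_2\leq CR^{-d/2-\epsilon}.
\]
Since $f'$ keeps the noise in $\Lambda_R$ and resamples the rest, $\E[\mu_\star'(F)\mid W]=\E[\mu_\star(F)\mid\cF(\Lambda_R)]$. Conditioning on $W$ is a contraction of $L^2$, so \eqref{e:local} holds, and Theorem~\ref{t:abstract} gives the result.
\end{proof}

\end{document}
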